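\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{examples}[subsection]{Examples}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\defn}{\textbf}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ct}{\widetilde{\mathcal{C}}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Op}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Nil}{\mathsf{Nil}}
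\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ab}{ab}

\title[Nilpotent varieties and $n$-rings]{Nilpotent varieties of any class as\\ categories of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Geenis, Hartl and Van der Linden have identified the two-step nilpotent semi-abelian varieties with the categories of modules over square rings. We extend their theorem to every nilpotency class $n$. The coefficients are \emph{$n$-rings}, which are defined by finitely many identities and amount to square rings when $n=2$. We also treat categories which are not varieties: every small $n$-step nilpotent semi-abelian category embeds fully into the modules over an $n$-ring, by a functor preserving finite limits and finite colimits. When $n!$ is invertible, the $n$-ring can be replaced by a linear operad, so that the Lazard correspondence extends to all nilpotent semi-abelian varieties. For $n\geq3$ this condition is sharp: if any one prime $p\leq n$ is not inverted, the variety need not even be equivalent to a variety of $\Omega$-groups.
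\end{abstract}

\maketitle

\section*{Introduction}

Two classical theorems describe abelian categories by means of rings. An abelian variety of algebras is a category of modules, and a small abelian category embeds fully and exactly into one~\cite{Freyd,Mitchell}. Among semi-abelian categories, the abelian ones form the first level of a hierarchy: a semi-abelian category is \emph{$n$-step nilpotent} if its $(n+1)$-fold cosmash products are zero. Geenis, Hartl and Van der Linden~\cite{GHV} have recently carried the first theorem to the second level. They prove that a variety is two-step nilpotent precisely when it is equivalent to the category of modules over a square ring, as defined in~\cite{BHP}.

Here we prove both theorems at every level. The argument of~\cite{GHV} depends on the fact that, for $n=2$, a binary term with neutral element $0$ is automatically a group operation. For larger $n$ it is only a loop operation, and we show that groups cannot be recovered by another choice of term or of generator. We therefore work with loops. An \defn{$n$-ring} is a loop $R$ with an associative and unital composition $R^n\times R\to R$ which is distributive on one side, and which on the other side satisfies a distributive law of order $n$ (Definition~\ref{def:ring}). We say that an integer is \defn{invertible} in a semi-abelian category if multiplication by it is an automorphism of each abelian object.

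\begin{maintheorem}
Let $n\geq2$.
\begin{enumerate}[label=(\arabic*)]
\item A variety is $n$-step nilpotent if and only if it is equivalent to the category $\Mod_R$ of modules over some $n$-ring $R$.
\item A small semi-abelian category is $n$-step nilpotent if and only if, for some $n$-ring $R$, it admits a fully faithful functor to $\Mod_R$ which preserves finite limits and finite colimits.
\item If $n!$ is invertible in the given variety or category, then in \textup{(1)} and \textup{(2)} one may replace $\Mod_R$ by the category of algebras over an operad $\Op$ in $\Z[1/n!]$-modules with $\Op(k)=0$ for $k=0$ and for $k>n$.
\item If $n\geq3$, then for each prime $p\leq n$ there is an $n$-step nilpotent variety in which all primes other than $p$ are invertible, and which is not equivalent to any variety of $\Omega$-groups.
\end{enumerate}
\end{maintheorem}

The case $n=2$ of (1) corresponds to the theorem of~\cite{GHV}; see Remark~\ref{rem:square}. The $n$-ring of a variety is its free algebra on $n$ generators. The main point in (1) is the converse construction: a law imposed on composites of just two operations forces all higher cosmash products to vanish. As a set, an $n$-ring decomposes as $\prod_{k=1}^nR_k^{\binom nk}$, where $R_1$ and $R_2$ generalise the two parts of a square ring. Its modules have a presentation by brackets indexed by the $R_k$ (Corollary~\ref{cor:presentation}). We do not rewrite the axioms of the $n$-ring itself in these coordinates.

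Several tools used for (1) come from elsewhere. Loop operations and expansions into absorbing terms are standard in the theory of nilpotent Mal'tsev algebras~\cite[Chapters~7 and~14]{FM}, and $n$-step nilpotency is a pointed form of supernilpotency~\cite{AM}; see~\cite{BB} for its relation to central extensions. Our collection argument is modelled on commutator collection in groups and on Mostovoy's deviations in loops~\cite{Mostovoy}.

Part (3) generalises Lazard's correspondence between nilpotent groups and Lie rings~\cite{Lazard54}. The programme of linearising semi-abelian varieties by operads is due to Hartl~\cite{Hartl}, whose manuscript on linearisation is listed in~\cite{GHV} as being in preparation. Defourneau's thesis~\cite{Defourneau} treats two-step nilpotent varieties. We know of no proof for general $n$ in the literature. An analogous splitting theorem for $\infty$-categories is due to Heuts~\cite{Heuts}. We correct the addition one degree at a time, as Lazard does in~\cite{Lazard55}, although here no underlying linear structure is available to begin with.

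For (2) we follow the method of Mitchell~\cite{Mitchell} and Barr~\cite{Barr}, using a stability theorem of Jacqmin and Janelidze~\cite{JJ}; compare the faithful embeddings of regular Mal'tsev categories in~\cite{Jacqmin}. For (4), it is not enough to find a variety without a group term, since Stewart~\cite{Stewart} has shown that having one is not invariant under equivalence. We prove that it is invariant in the class of varieties which contains our examples.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} expresses nilpotency through loops and absorbing terms. Section~\ref{sec:rings} defines $n$-rings and their modules. Sections~\ref{sec:modules} and~\ref{sec:equivalence} prove the two implications of (1). Section~\ref{sec:linear} proves (3) for varieties, and Section~\ref{sec:groups} proves (4). Section~\ref{sec:embedding} proves (2) and the rest of (3).

\section{Nilpotency, loops and absorbing terms}\label{sec:prelim}

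\subsection{Conventions and notation}
Varieties have one sort and finitary operations. We write $F_m$ for the free algebra on $x_1,\dots,x_m$ and call its elements \defn{terms}, so that terms are taken modulo the identities of the variety. The $F_m$ form a clone under substitution. Two varieties are \defn{term equivalent} if their clones are isomorphic; they are then isomorphic as categories over sets. We put $[m]=\{1,\dots,m\}$. Projective means regular projective. Our reference for semi-abelian categories is~\cite{BorBou}.

\subsection{Nilpotent categories}\label{sec:nilpotent}
Let $\Cc$ be semi-abelian. The \defn{cosmash product} $X_1\diamond\dots\diamond X_k$ is the intersection of the kernels of the $k$ retractions of $X_1+\dots+X_k$ which kill one summand. The image of the $k$-fold cosmash power of $X$ under the codiagonal is written $\gamma_k(X)$. We call $\Cc$ \defn{$n$-step nilpotent} if its cosmash products with $n+1$ factors vanish. Those with more factors then vanish too.

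The subobject $\gamma_{k+1}(X)$ is normal, and $X/\gamma_{k+1}(X)$ is the reflection of $X$ into the Birkhoff subcategory $\Nil_k(\Cc)$ of objects with $\gamma_{k+1}=0$. For $k=1$ this is the abelianisation $\ab(X)$. These facts are recalled in~\cite[Section~1]{GHV}. Moreover, the Higgins commutator satisfies $[\gamma_k(X),X]\leq\gamma_{k+1}(X)$ by~\cite[Section~2]{HVdL}.

A subobject $Z$ of $X$ is \defn{central} if $[Z,X]=0$, that is, if some morphism $\varphi\colon Z\times X\to X$ restricts to the inclusion on $Z$ and to the identity on $X$. Such a $Z$ is abelian. Thus, if $\gamma_{k+1}(X)=0$, then $\gamma_k(X)$ is central, and the quotient by it has $\gamma_k=0$.

\subsection{Loops}
A \defn{loop} is a set with an operation $+$ which has a neutral element $0$, and whose left and right translations are bijective. Its two \defn{differences} are given by $(x-y)+y=x$ and $x+(x\backslash y)=y$. We call $+$, $-$ and $\backslash$ the loop operations.

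\begin{lemma}\label{lem:loop}
Let $P$ be a projective object of an $n$-step nilpotent category $\Cc$. There is a morphism $\mu\colon P\to P+P$ whose composites with both retractions are $1_P$. For any such $\mu$, the operation $f+g=\langle f,g\rangle\circ\mu$ makes $\Cc(P,X)$ a loop, naturally in $X$. Its differences are also induced by morphisms $P\to P+P$.
\end{lemma}

\begin{proof}
We obtain $\mu$ by lifting the diagonal along the regular epimorphism $P+P\to P\times P$. The operation $+$ is natural and has neutral element $0$. We show by induction on $k$ that its translations are bijective when $\gamma_{k+1}(X)=0$. For $k=0$ we have $X=0$.

For $k\geq1$, put $Z=\gamma_k(X)$ and $Y=X/Z$. The map $\Cc(P,X)\to\Cc(P,Y)$ is surjective. By the Split Short Five Lemma, $\varphi$ and the second projection give an isomorphism $Z\times X\to X\times_YX$. So $z\mapsto\varphi(z,f)$ is a bijection from $\Cc(P,Z)$ to the fibre containing $f$. Naturality with respect to $\varphi$ gives
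\[
\varphi(z,f)+g=\varphi(z,f+g),\qquad g+\varphi(z,f)=\varphi(z,g+f).
\]
Hence a translation maps each fibre bijectively onto a fibre. It permutes the fibres by the induction hypothesis, so it is bijective. The differences are natural, and the last claim follows from the Yoneda lemma.
\end{proof}

A binary term $t$ of a pointed variety is \defn{unital} if $t(x,0)=x=t(0,x)$. A \defn{loop variety} is a pointed variety with chosen terms $+$, $-$, $\backslash$ which satisfy the loop identities. Every loop variety is semi-abelian~\cite{BJ}. By Lemma~\ref{lem:loop} with $P=F_1$, an $n$-step nilpotent variety has a unital term, and each such term makes it a loop variety.

If $Z$ is central in an algebra $X$ of a loop variety, then $\varphi(z,x)=z+x=x+z$. Since $\varphi$ is a homomorphism, every $m$-ary term $t$ satisfies
\begin{equation}\label{eq:central}
t(\mathbf z+\bx)=t(\mathbf z)+t(\bx)\qquad(\mathbf z\in Z^m,\ \bx\in X^m).
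\end{equation}
In particular, elements of $Z$ may be moved freely within sums, and all terms are additive on $Z$.

\subsection{Differences and components}
Let $f$ be a term of a loop variety, or a map $M^m\to M$ on a loop $M$. For a set $I$ of variables, let $\eps_If$ be the result of putting these variables equal to $0$, and let
\[
\partial_If=f-\eps_If.
\]
We write $\eps_i$ and $\partial_i$ when $I=\{x_i\}$, and say that $I$ \defn{kills} $f$ if $\eps_If=0$. Each $\eps_J$ commutes with each $\eps_I$ and each $\partial_I$. The set $I$ kills $\partial_If$, and if it kills $f$, then $\partial_If=f$.

A term in $F_k$ is \defn{absorbing} if each of its $k$ variables kills it. These terms form the subalgebra $C_k=F_1\diamond\dots\diamond F_1$ of $F_k$. For $t\in F_m$ and $S\subseteq[m]$, the \defn{component} $t^S$ is $D_m\cdots D_1t$, where $D_i=\partial_i$ for $i\in S$ and $D_i=\eps_i$ otherwise. It is an absorbing term in the variables $\bx_S=(x_i)_{i\in S}$, and $t^\emptyset=0$. If $x_i$ kills $t$, then $t^S=0$ whenever $i\notin S$. The next lemma is a version of~\cite[Lemma~14.6]{FM}.

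\begin{lemma}\label{lem:normal}
In a loop variety, taking components is a bijection
\[
F_m\to\prod_{\emptyset\neq S\subseteq[m]}C_{|S|}.
\]
Each term is the sum of its components, in an order and bracketing which depend only on $m$. A clone morphism between loop varieties which preserves the loop operations is an isomorphism as soon as it is bijective on each $C_k$.
\end{lemma}

\begin{proof}
If $\eps$ is an idempotent endomorphism of a loop, then each element $t$ is uniquely $u+v$ with $\eps u=0$ and $\eps v=v$: necessarily $v=\eps t$ and $u=t-\eps t$. Apply this to $\eps_1$ on $F_m$, then to $\eps_2$ on the kernel and on the image of $\eps_1$, and so on. The last assertion follows because such a morphism preserves components.
\end{proof}

We call this sum the \defn{normal form} of the term.

\begin{proposition}\label{prop:criterion}
For a loop variety $\V$, the following are equivalent:
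\begin{enumerate}[label=(\roman*)]
\item $\V$ is $n$-step nilpotent;
\item $C_k=0$ for all $k>n$;
\item a term killed by each of $n+1$ disjoint sets of variables is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (i) implies (ii). Assume (ii), and let $t$ be as in (iii). If $|S|\leq n$, then $S$ misses one of the given sets, so $t^S=0$. The other components vanish by (ii). Hence $t=0$.

Assume (iii), and let $w\in X_0\diamond\dots\diamond X_n$. Write $w=t(\mathbf a_0,\dots,\mathbf a_n)$, where $\mathbf a_i$ is a tuple in $X_i$, substituted for a set $I_i$ of variables. If one or more of these tuples is replaced by zero, the value of $t$ becomes $0$. Since $u-0=u$, the term $\partial_{I_0}\cdots\partial_{I_n}t$ still takes the value $w$ at $(\mathbf a_0,\dots,\mathbf a_n)$. This term is killed by every $I_i$, so $w=0$.
\end{proof}

\section{\texorpdfstring{$n$}{n}-rings and their modules}\label{sec:rings}

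In this section and the next two, $n\geq2$.

\begin{definition}\label{def:ring}
Let $R$ be a loop with elements $e_1,\dots,e_n$ and a map $R^n\times R\to R$, written $(\mathbf s,r)\mapsto\mathbf s\cdot r$. An \defn{$R$-module} is a loop $M$ with a map $M^n\times R\to M$ such that, for all $\bfm\in M^n$, $\mathbf s\in R^n$ and $r,s\in R$:
\begin{enumerate}[label=(M\arabic*)]
\item $\bfm\cdot e_i=m_i$ and $\mathbf 0\cdot r=0$;
\item $\bfm\cdot(r+s)=\bfm\cdot r+\bfm\cdot s$;
\item $\bfm\cdot(\mathbf s\cdot r)=(\bfm\cdot s_1,\dots,\bfm\cdot s_n)\cdot r$;
\item the map $f_{r,s}\colon M^{2n-1}\to M$ given by
\[
f_{r,s}(m_1,\dots,m_{2n-1})=\bigl((m_1,\dots,m_n)\cdot s,\,m_{n+1},\dots,m_{2n-1}\bigr)\cdot r
\]
satisfies $\partial_{i_0}\cdots\partial_{i_n}f_{r,s}=0$ for all distinct $i_0,\dots,i_n\in[2n-1]$.
\end{enumerate}
We call $R$ an \defn{$n$-ring} if these axioms hold for $M=R$ and $(e_1,\dots,e_n)\cdot r=r$ for all $r$. A morphism of modules is a loop homomorphism which preserves the action.
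\end{definition}

Thus $n$-rings are defined by finitely many identities in finitely many operations, and the modules over an $n$-ring form a loop variety $\Mod_R$. The associativity and unit laws are the familiar ones of a unitary Menger algebra. Axiom (M4) takes the place of the second distributive law of a ring: for $s=e_1+e_2$ it controls the effect of $r$ on a sum.

\begin{proposition}\label{prop:free}
An $n$-ring $R$ is the free $R$-module on $e_1,\dots,e_n$. Hence every $n$-ary term of $\Mod_R$ is $\bx\cdot r$ for a unique $r\in R$.
\end{proposition}

\begin{proof}
For $\bfm\in M^n$, the map $r\mapsto\bfm\cdot r$ is a morphism by (M2) and (M3), and it sends $e_i$ to $m_i$. It is the only such morphism because $r=(e_1,\dots,e_n)\cdot r$.
\end{proof}

After permuting variables and adding dummy ones, (M4) therefore reads as follows.

\begin{corollary}\label{cor:two}
Let $a$ and $b$ be terms of $\Mod_R$ in disjoint sets of at most $n$ variables each, and let $f$ be obtained by substituting $b$ for one variable of $a$. Then $\partial_{i_0}\cdots\partial_{i_n}f=0$ for any $n+1$ distinct variables of $f$.\qed
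\end{corollary}

\section{Categories of modules are \texorpdfstring{$n$}{n}-step nilpotent}\label{sec:modules}

We must pass from composites of two operations to arbitrary terms. The \defn{inner words} are the loop words
\[
(y+u)-y,\qquad (y+z)\backslash(y+(z+u)),\qquad((u+y)+z)-(y+z),
\]
together with the three words which give their inverses as functions of $u$. All six are killed by $u$. These maps generate the inner mapping group, so a subloop is normal if it is stable under them for all $y$ and $z$ in the ambient loop~\cite[Chapter~IV]{Bruck}.

\begin{proposition}\label{prop:collection}
In a loop variety, let subloops $B_k\subseteq C_k$ be given for $k\geq1$, with $x_1\in B_1$ and with $B_k=0$ for $k>n$. Call their elements \defn{brackets}. Suppose that:
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item brackets are stable under permuting and identifying variables, and under substituting one bracket into another with disjoint variables;
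\item for each bracket $a$ and each loop operation $*$, the components of $a(x*x',\by)$ are brackets;
\item the components of the basic operations and of the inner words are brackets.
\end{enumerate}
Then $C_m=B_m$ for all $m$. In particular, the variety is $n$-step nilpotent.
\end{proposition}

\begin{proof}
List the non-empty subsets of $[m]$ as $S_1,\dots,S_N=[m]$, in order of non-decreasing size. Let $A_j$ be the subloop of $F_m$ consisting of the $a(\bx_{S_j})$ with $a\in B_{|S_j|}$. Let $G_j$ be the subloop generated by $A_j,\dots,A_N$.

\emph{Claim. If $a\in B_k$ and $u_1,\dots,u_k\in G_1$, and if some $u_i$ lies in $G_j$, then $a(u_1,\dots,u_k)\in G_j$.}

Write $u_i$ as a loop word in elements of $A_j,\dots,A_N$, and the other arguments as loop words in elements of $A_1,\dots,A_N$. We use descending induction on $k$, the case $k>n$ being trivial. For fixed $k$ we treat all $a\in B_k$ together, by induction on the total length of the words.

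If each word is a single letter, say $u_l\in A_{j_l}$, then (B1) shows that $a(\bu)\in A_h$, where $S_h$ is the union of the $S_{j_l}$. Here $h\geq j_i\geq j$, as required. Otherwise some argument has the form $v*v'$, and by (B1) we may suppose that it is the first. By (B2), the normal form of $a(x*x',\by)$ gives
\[
a(v*v',u_2,\dots)=\bigl(b(v,v',u_2,\dots)+a'(v,u_2,\dots)\bigr)+a''(v',u_2,\dots)
\]
with $b\in B_{k+1}$ and $a',a''\in B_k$. Each of the three summands still has an argument which is a word in elements of $A_j,\dots,A_N$. The first lies in $G_j$ by the induction on $k$, and the others by the induction on length. This proves the claim.

By the claim, (B3) and Lemma~\ref{lem:normal}, the subloop $G_1$ is closed under the basic operations. It contains the generators, so $G_1=F_m$. An inner word is a sum of brackets which all involve $u$. So the claim also shows that each $G_j$ is a normal subloop of $F_m$.

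Now let $w\in C_m$, and suppose that $w\in G_j$ with $j<N$. The image of the subloop $A_j$ generates $G_j/G_{j+1}$, hence equals it. So $w=w'+u$ with $w'\in G_{j+1}$ and $u\in A_j$. Put the variables outside $S_j$ equal to zero. This endomorphism fixes $u$ and annihilates $w$. It also annihilates $G_{j+1}$, since $S_h\not\subseteq S_j$ for $h>j$. Hence $u=0$ and $w\in G_{j+1}$. Starting from $j=1$, we arrive at $w\in G_N=B_m$. The last assertion follows from Proposition~\ref{prop:criterion}.
\end{proof}

\begin{theorem}\label{thm:modules}
The modules over an $n$-ring form an $n$-step nilpotent variety.
\end{theorem}

\begin{proof}
Put $B_k=C_k$ for $k\leq n$ and $B_k=0$ for $k>n$. We check the hypotheses of Proposition~\ref{prop:collection}.

The constructions in (B1) preserve absorbing terms, and only substitution raises the arity. If a composite of two non-zero brackets has more than $n$ variables, then it is zero by Corollary~\ref{cor:two}, since every $\partial_i$ fixes it. In (B2) we may suppose that $a$ has arity $k\leq n$. A component with more than $n$ variables occurs only for $k=n$, and it vanishes by Corollary~\ref{cor:two} with $b=x*x'$.

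The basic operations have at most $n$ variables, and so do the inner words if $n\geq3$. For $n=2$, the top components of $(x+y)+z$ and $x+(y+z)$ vanish by Corollary~\ref{cor:two}. Their other components agree, because the two terms agree when a variable is zero. So $+$ is associative, and each inner word depends on at most two variables. This gives (B3).
\end{proof}

\section{The \texorpdfstring{$n$}{n}-ring of a variety and the equivalence}\label{sec:equivalence}

\begin{theorem}\label{thm:equivalence}
Let $\V$ be an $n$-step nilpotent variety with a chosen unital term $+$. Then $R=F_n$, with $e_i=x_i$ and $\mathbf s\cdot r=r(s_1,\dots,s_n)$, is an $n$-ring, and $\V$ is term equivalent to $\Mod_R$.

The constructions $\V\mapsto F_n$ and $R\mapsto\Mod_R$ are inverse bijections between $n$-step nilpotent loop varieties, up to term equivalence preserving $+$, and $n$-rings, up to isomorphism.
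\end{theorem}

\begin{proof}
By Lemma~\ref{lem:loop}, every algebra $X$ of $\V$ is a loop. Put $\bfm\cdot r=r(\bfm)$ for $\bfm\in X^n$. Axioms (M1)--(M3) are immediate. The term $\partial_{i_0}\cdots\partial_{i_n}f_{r,s}$ is killed by $n+1$ distinct variables, so (M4) follows from Proposition~\ref{prop:criterion}. Taking $X=F_n$, where the unit law is clear, we see that $R$ is an $n$-ring.

We thus have a morphism from the clone of $\Mod_R$ to that of $\V$ which preserves the loop operations and sends $\bx\cdot r$ to $r$. It is bijective in arity $n$ by Proposition~\ref{prop:free}. Hence it is bijective on $C_k$ for $k\leq n$, since $C_k$ consists of the $n$-ary terms annihilated by $\eps_1,\dots,\eps_k$ and fixed by $\eps_{k+1},\dots,\eps_n$. For $k>n$ we have $C_k=0$ in $\V$ by hypothesis, and in $\Mod_R$ by Theorem~\ref{thm:modules}. So the morphism is an isomorphism by Lemma~\ref{lem:normal}. Finally, Proposition~\ref{prop:free} recovers any $n$-ring from its variety of modules.
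\end{proof}

Nilpotency is invariant under equivalence of categories. So Theorems~\ref{thm:modules} and~\ref{thm:equivalence} prove part (1) of the Main Theorem.

\begin{examples}
For a ring $\Lambda$, the $n$-ring of right $\Lambda$-modules is $\Lambda^n$, with $\mathbf s\cdot r=\sum s_ir_i$. The $n$-ring of groups of class at most $n$ is the free nilpotent group of class $n$ and rank $n$, with substitution of words.
\end{examples}

\begin{remark}\label{rem:square}
By~\cite[Sections~2--6]{GHV}, the modules over a square ring $(R_e,R_{ee})$ form a two-step nilpotent loop variety with $C_1=R_e$ and $C_2=R_{ee}$, and every two-step nilpotent loop variety arises in this way. The structure maps of the square ring can be read off from the terms of this variety. Hence $2$-rings and square rings correspond bijectively up to isomorphism, and have the same modules. The $2$-ring has underlying set $R_e\times R_e\times R_{ee}$.
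\end{remark}

\subsection{A syntactic characterisation}
For an $n$-ring $R$, write $R_k$ for the loop $C_k$ of $\Mod_R$. Lemma~\ref{lem:normal} identifies the set $R$ with $\prod_kR_k^{\binom nk}$. Renaming variables along a surjection $\alpha\colon[k]\to[l]$ gives a map $P_\alpha\colon R_k\to R_l$. Substitution in the first variable gives $\circ\colon R_k\times R_l\to R_{k+l-1}$. Taking the top component of $a(x+x',\by)$ gives $H\colon R_k\to R_{k+1}$. These maps generalise the structure maps of a square ring.

\begin{corollary}\label{cor:presentation}
The variety $\Mod_R$ is term equivalent to the variety of loops with an operation $[x_1,\dots,x_k]\cdot a$ for each $a\in R_k$, $1\leq k\leq n$, subject to the following identities, in which a bracket with more than $n$ entries stands for $0$:
\begin{enumerate}[label=(\roman*)]
\item $[\bx]\cdot a$ is additive in $a$ and vanishes if some $x_i$ is $0$, and the identity term in $R_1$ acts as the identity;
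\item $[x_{\alpha(1)},\dots,x_{\alpha(k)}]\cdot a=[x_1,\dots,x_l]\cdot P_\alpha(a)$;
\item $[[\bx]\cdot b,\by]\cdot a=[\bx,\by]\cdot(a\circ b)$;
\item $[x+x',\by]\cdot a=\bigl([x,x',\by]\cdot H(a)+[x,\by]\cdot a\bigr)+[x',\by]\cdot a$;
\item $[x-x',\by]\cdot a$, $[x\backslash x',\by]\cdot a$ and the six inner words equal their normal forms in $\Mod_R$, written with brackets.
\end{enumerate}
\end{corollary}

\begin{proof}
In the variety $\V'$ so presented, the terms $[\bx]\cdot a$ satisfy the hypotheses of Proposition~\ref{prop:collection}. They therefore exhaust its absorbing terms. The identities hold in $\Mod_R$, so $[\bx]\cdot a\mapsto a$ defines a clone morphism. It is bijective on each $C_k$, and Lemma~\ref{lem:normal} applies.
\end{proof}

\begin{remark}
Both presentations use operations of arity at most $n$ and identities in at most $2n-1$ variables. Neither bound can be lowered. Let $\V$ consist of the rational vector spaces with an $n$-linear operation $\omega$ which vanishes whenever an argument is a value of $\omega$. In the subvariety where $\omega$ is alternating, all terms in fewer than $n$ variables are linear. Furthermore, consider the augmentation ideal of the exterior algebra on $2n-1$ generators, with $\omega$ the $n$-fold product. It does not belong to $\V$, but each of its subalgebras on $2n-2$ generators does.
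\end{remark}

\section{Linearisation}\label{sec:linear}

We first construct an abelian group operation. Polarisation then produces the operad.

\begin{proposition}\label{prop:abelian-term}
An $n$-step nilpotent variety $\V$ in which $n!$ is invertible has a unital term which is an abelian group operation.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=1$ every algebra is central in itself, and any unital term will do by~\eqref{eq:central}. Let $n\geq2$ and put $D_m=\gamma_n(F_m)$. This is a central subalgebra of $F_m$ and a $\Z[1/n!]$-module. The subvariety $\W=\Nil_{n-1}(\V)$ has free algebras $F_m/D_m$. An absorbing term of $\W$ lifts to an absorbing term of $\V$, namely the top component of any lift. Since $C_m\subseteq D_m$ for $m\geq n$, Proposition~\ref{prop:criterion} shows that $\W$ is $(n-1)$-step nilpotent. By induction, $\W$ has an abelian group term.

This term has a unital lift to $\V$. Indeed, take any lift $t$ and any loop structure on $\V$. Then $t(x,0)=d_1(x)+x$ and $t(0,y)=d_2(y)+y$ with $d_1,d_2\in D_1$, and we subtract the central element $d_1(x)+d_2(y)$ from $t$. From now on, $+$ denotes this unital lift. Define unary terms by $\psi_0=0$ and $\psi_{j+1}(x)=\psi_j(x)+x$, and apply them to tuples coordinatewise.

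\emph{The elements of $D_m$ are homogeneous.} Each $d\in D_m$ is of the form $b(\bx,\dots,\bx)$, where $b\in F_m\diamond\dots\diamond F_m$ is a term in $n$ blocks of variables, killed by each block. The term
\[
b(\by+\by',\dots)-\bigl(b(\by,\dots)+b(\by',\dots)\bigr)
\]
is killed by $n+1$ disjoint blocks, so it vanishes. The same holds in the other positions, so $b$ is additive in each block. Hence
\begin{equation}\label{eq:homogeneous}
d(\psi_j\bx)=j^nd(\bx).
\end{equation}

\emph{A derivation.} Let $L_m\subseteq F_m$ consist of the terms whose image in $\W$ is an integral linear combination of the variables. These sets form a subclone. Every $t\in L_m$ commutes with $\psi_j$ in $\W$, so there is a unique $\theta_j(t)\in D_m$ with
\[
t(\psi_j\bx)=\theta_j(t)+\psi_j(t(\bx)).
\]
For $t\in L_k$ and $\bu\in L_m^k$, equation~\eqref{eq:central} gives
\[
t(\bu(\psi_j\bx))=t(\theta_j\bu+\psi_j\bu)=t(\theta_j\bu)+\theta_j(t)(\bu)+\psi_j(t(\bu)),
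\]
where the first two summands are central. This proves the first formula below. The second follows from \eqref{eq:central} and~\eqref{eq:homogeneous}, for $d\in D_k$:
\[
\theta_j(t(\bu))=t(\theta_j\bu)+\theta_j(t)(\bu),\qquad
\theta_j(d+t)=(j^n-j)d+\theta_j(t).
\]
Now put
\[
\theta=\frac1{n!}\sum_{j=0}^n(-1)^{n-j}\binom nj\theta_j.
\]
The maps $t\colon D_m^k\to D_m$ and $d\mapsto d(\bu)$ are additive. Since $n\geq2$, the $n$-th finite difference of $j^n-j$ is $n!$. Therefore
\begin{equation}\label{eq:derivation}
\theta(t(\bu))=t(\theta\bu)+\theta(t)(\bu),\qquad\theta(d+t)=d+\theta(t).
\end{equation}

\emph{Conclusion.} We have $\theta(x_i)=0=\theta(0)$. By the first formula in~\eqref{eq:derivation}, the terms with $\theta(t)=0$ form a subclone. By the second, each integral linear combination in $\W$ has exactly one lift in this subclone. So the subclone maps isomorphically onto the clone of integral linear combinations in $\W$. The lifts of addition and negation thus satisfy the abelian group identities in $\V$.
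\end{proof}

The proof replaces a lift $t$ by $-\theta(t)+t$. For groups of class two and $t=xy$, it returns Baer's addition $xy[x,y]^{-1/2}$.

Call a symmetric operad $\Op$ in abelian groups \defn{$n$-nilpotent} if $\Op(k)=0$ for $k=0$ and for $k>n$. Its free algebra on $m$ generators is
\begin{equation}\label{eq:free-operad}
\bigoplus_{k=1}^n\Op(k)\otimes_{\Sym_k}(\Z^m)^{\otimes k}.
\end{equation}
The absorbing terms are spanned by the monomials which involve every variable. Hence the $\Op$-algebras form an $n$-step nilpotent variety.

\begin{theorem}\label{thm:lazard}
Let $\V$ be an $n$-step nilpotent variety in which $n!$ is invertible. Then $\V$ is term equivalent to the variety of algebras over an $n$-nilpotent operad $\Op$ in $\Z[1/n!]$-modules. This operad is unique up to isomorphism.
\end{theorem}

\begin{proof}
Choose $+$ as in Proposition~\ref{prop:abelian-term}. Every algebra is an iterated extension of abelian objects, so its additive group is a $\Z[1/n!]$-module. For $k\geq1$, let $\Op(k)\subseteq C_k$ consist of the terms which are additive in each variable. Under substitution these form an $n$-nilpotent operad, which acts on every algebra of $\V$. We get a clone morphism $\kappa$ from~\eqref{eq:free-operad} to $F_m$, and we show that it is bijective.

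For $t\in F_m$ and $k\geq1$, consider the symmetric expression
\[
\Delta^kt(\bx_1,\dots,\bx_k)=\sum_{S\subseteq[k]}(-1)^{k-|S|}\,t\Bigl(\sum_{i\in S}\bx_i\Bigr)
\]
in $k$ blocks $\bx_i=(x_{i,1},\dots,x_{i,m})$. We have $\Delta^1t=t$, and $\Delta^{n+1}t=0$ by Proposition~\ref{prop:criterion}. The failure of $\Delta^kt$ to be additive in a block is $\Delta^{k+1}t$. If $b$ is additive in each of $j$ blocks, then $\Delta^k$ sends $b(\bx,\dots,\bx)$ to $0$ for $k>j$, and to $\sum_{\sigma\in\Sym_k}b(\bx_{\sigma(1)},\dots,\bx_{\sigma(k)})$ for $k=j$.

\emph{Surjectivity.} Suppose that $\Delta^{k+1}t=0$, where $1\leq k\leq n$. Put $t_k=\frac1{k!}\Delta^kt(\bx,\dots,\bx)$. Expanding each block as the sum of its coordinates shows that $t_k$ lies in the image of $\kappa$. Also $\Delta^k(t-t_k)=0$. Descending from $k=n$ to $k=1$ proves surjectivity.

\emph{Injectivity.} Suppose that $\kappa(w)=0$ with $w\neq0$. Let $k$ be the top degree of $w$, and let $v\in\Op(k)\otimes(\Z^m)^{\otimes k}$ represent its part of degree $k$. The additive map
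\[
\beta\colon\Op(k)\otimes(\Z^m)^{\otimes k}\to F_{km},\qquad
a\otimes x_{i_1}\otimes\dots\otimes x_{i_k}\mapsto a(x_{1,i_1},\dots,x_{k,i_k}),
\]
is injective, since each coefficient $a$ is recovered by putting all other variables equal to zero. Now $0=\Delta^k\kappa(w)=\beta(\sum_\sigma\sigma v)$. Hence $\sum_\sigma\sigma v=0$, so $k!$ times the class of $v$ in the coinvariants is zero. This contradicts the choice of $k$.

\emph{Uniqueness.} For the algebras over any $n$-nilpotent operad $\Op$, the subalgebra $\gamma_j(F_m)$ is the part of~\eqref{eq:free-operad} of degree at least $j$. So $\Op(k)$ is the image of $C_k$ in $F_k/\gamma_{k+1}(F_k)$, and its compositions and symmetries are induced by substitution. Any unital term has the form $x+y+c(x,y)$ with $c\in C_2$, and so induces the given addition on this image. Thus the clone determines $\Op$.
\end{proof}

This has a consequence for finite algebras. A Mal'tsev algebra is $n$-supernilpotent if its absorbing polynomials in more than $n$ variables are constant; it is then nilpotent~\cite{AM}.

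\begin{corollary}
A finite $n$-supernilpotent Mal'tsev algebra $A$ of order prime to $n!$ is polynomially equivalent to an abelian group with multi-additive operations of arity at most $n$.
\end{corollary}

\begin{proof}
Fix $0\in A$, and let $A'$ be the set $A$ with all polynomial operations that preserve $0$. These include loop operations~\cite[Corollary~7.4]{FM}. So $A'$ has the same polynomials as $A$, and it generates an $n$-step nilpotent variety by Proposition~\ref{prop:criterion}. The order of each $\gamma_k(A')/\gamma_{k+1}(A')$ divides $|A|$. Hence the $n$-th iterate of the $|A|$-fold sum $\psi_{|A|}$ is the zero term, and $|A|^n$ annihilates all abelian objects. Now apply Theorem~\ref{thm:lazard}.
\end{proof}

\section{Loops cannot be replaced by groups}\label{sec:groups}

\begin{lemma}\label{lem:morita}
Let $\V$ be an $n$-step nilpotent variety in which $\gamma_2(X)$ is central in $X$ for every algebra $X$. If $\V$ is equivalent to a variety with group operations among its terms, then $\V$ has an associative unital term.
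\end{lemma}

\begin{proof}
Fix a unital term $+$. The algebra $F_1$ is finitely presentable and projective, so the equivalence sends it to a retract of a finitely generated free algebra. That free algebra represents a limit-preserving functor $G$ from $\V$ to groups. We obtain natural maps of sets $\sigma\colon X\to G(X)$ and $\pi\colon G(X)\to X$ with $\pi\sigma=1$. Since $G(0)$ is trivial, $\sigma(0)=1$. Hence the natural operation $x\star y=\pi(\sigma(x)\sigma(y))$ is a unital term.

Let $Z$ be central in $X$. Applying $G$ to $\varphi\colon Z\times X\to X$ shows that $G(Z)$ is central in $G(X)$ and that $G(\varphi)$ is multiplication. Naturality with respect to $\varphi$ gives
\begin{equation}\label{eq:retract}
\pi(cg)=\pi(c)+\pi(g),\qquad\sigma(z+x)=\sigma(z)\sigma(x)
\end{equation}
for $c\in G(Z)$, $g\in G(X)$, $z\in Z$ and $x\in X$. If $X$ is abelian, we may take $Z=X$, and we find $\sigma(x\star y)=\sigma(x)\sigma(y)$.

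In general, take $Z=\gamma_2(X)$. Since $G$ preserves kernels, $\sigma(x\star y)=c\,\sigma(x)\sigma(y)$ for some $c\in G(Z)$. Applying $\pi$ and~\eqref{eq:retract} gives $\pi(c)=0$. Using~\eqref{eq:retract} again, we get $(x\star y)\star w=\pi(\sigma(x)\sigma(y)\sigma(w))$. Since $G(Z)$ is central, the same argument gives this value for $x\star(y\star w)$.
\end{proof}

\subsection{The examples}
Let $V$ and $W$ be abelian groups, and let $f\colon V\times V\to W$ vanish when either argument is zero. Then $V\times W$ is a loop under
\[
(a,b)+(a',b')=(a+a',\,b+b'+f(a,a')).
\]
For each prime $p$ we define a finite loop $Q_p$ of this kind. For $p=2$, take
\[
V=\Z/4,\qquad W=\Z/2,\qquad f(a,a')=\binom a2a'.
\]
For odd $p$, let $V=W$ be the free associative $\mathbb F_p$-algebra on $u$, $v$, $w$ modulo the words of length greater than $p$, and take
\[
f(a,a')=\sum_{i=1}^{p-1}\frac1p\binom pi\,a^i(a')^{p-i}.
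\]
Up to sign, this is the addition of Witt vectors of length two, evaluated in a non-commutative ring.

\begin{theorem}\label{thm:groups}
The variety of loops $\V_p$ generated by $Q_p$ is $\max(p,3)$-step nilpotent, and all primes other than $p$ are invertible in it. It is not equivalent to any variety with group operations among its terms.
\end{theorem}

\begin{proof}
Every loop word acts on $Q_p$ by
\[
(\mathbf a,\mathbf b)\mapsto\bigl(\ell(\mathbf a),\,\ell(\mathbf b)+g(\mathbf a)\bigr),
\]
where $\ell$ is an integral linear form and $g$ is an integral combination of expressions $f(\ell',\ell'')$ in such forms. Indeed, such pairs $(\ell,g)$ form a loop under
\begin{equation}\label{eq:pairs}
(\ell',g')+(\ell'',g'')=\bigl(\ell'+\ell'',\,g'+g''+f(\ell',\ell'')\bigr),
\end{equation}
and the pair of a word is its value at the pairs $(x_i,0)$. For odd $p$ we regard $g$ as a non-commutative integral polynomial, homogeneous of degree $p$. For $p=2$ we regard it as a function on a power of $\Z/4$.

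\emph{Nilpotency.} In the abelian group $V\times W$, each word is a sum of functions of at most $\max(p,3)$ variables. For $p=2$ this uses $\binom{a+a'}2=\binom a2+\binom{a'}2+aa'$. So if $m>\max(p,3)$, then the operator $\prod_{i=1}^m(1-\eps_i)$, formed in this abelian group, annihilates all $m$-ary words. It fixes the absorbing ones. Hence $C_m=0$, and Proposition~\ref{prop:criterion} applies.

\emph{Invertibility.} Let $e$ be the exponent of $V\times W$, a power of $p$. The $e$-fold sum $\psi_e$ acts as $(a,b)\mapsto(0,g(a))$, so $\psi_e\psi_e=0$. Hence $e^2$ annihilates the abelian objects of $\V_p$.

\emph{Reduction to terms.} In $Q_p$, commutators and associators commute and associate with all elements. These identities hold throughout $\V_p$. So the quotient of any $X$ in $\V_p$ by its centre is an abelian group, and $\gamma_2(X)$ is central. By Lemma~\ref{lem:morita}, it suffices to show that no unital binary word is associative on $Q_p$. Suppose that one is, with pair $(\ell,g)$, and write $\ell=\ell_1x+\ell_2y$. Unitality gives $\ell_1\equiv\ell_2\equiv1$ modulo $e$, and $g(a,0)=g(0,a)=0$ for $a\in V$.

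\emph{The case of odd $p$.} Let $\bar g$ be the image of $g$ in $\Z[x,y]$. The expression $\ell^p-\ell_1x^p-\ell_2y^p-p\bar g$ is additive for the law~\eqref{eq:pairs} and vanishes at both generators. So it vanishes for all words. It follows that the coefficient of $xy^{p-1}$ in $\bar g$ is $\ell_1\ell_2^{p-1}$. For $S\subseteq[p]$, let $c_S\in\mathbb F_p$ be the coefficient in $g$ of the monomial with $x$ exactly in the positions $S$. We have shown that
\[
\sum_{i=1}^pc_{\{i\}}=1.
\]
Associativity gives $g(u,v)+g(u+v,w)=g(v,w)+g(u,v+w)$. For $i\neq j$, consider the monomial with $u$ in position $i$, $v$ in position $j$, and $w$ elsewhere. It involves all three letters because $p\geq3$. Comparing its coefficients gives $c_{\{i,j\}}=c_{\{i\}}$. So all the $c_{\{i\}}$ are equal, and their sum is $0$. This is a contradiction.

\emph{The case $p=2$.} For any binary pair, define in $\Z/2$
\[
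\chi(\ell,g)=\ell_1\ell_2+g(2,1)+g(2,0)+g(0,1)+g(1,2)+g(0,2)+g(1,0).
\]
We have $\binom{2a+a'}2\equiv a+\binom{a'}2$ modulo $2$. So $h=f(\ell',\ell'')$ satisfies
\[
h(2,1)+h(2,0)+h(0,1)=\ell'_1\ell''_2,\qquad h(1,2)+h(0,2)+h(1,0)=\ell'_2\ell''_1.
\]
Hence $\chi$ is additive for~\eqref{eq:pairs}. It vanishes at both generators, and so for all words. For our unital word this says that $g(2,1)\neq g(1,2)$. The group it defines on $Q_2$ is therefore not abelian. But this group is a central extension of the cyclic group $\Z/4$, again a contradiction.
\end{proof}

This proves part (4) of the Main Theorem. Together with Theorem~\ref{thm:lazard}, it gives an exact answer in terms of the inverted primes.

\begin{corollary}
For integers $n\geq3$ and $q\geq1$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item every prime $p\leq n$ divides $q$;
\item every $n$-step nilpotent variety in which $q$ is invertible is equivalent to the category of algebras over an operad in abelian groups;
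\item every such variety is equivalent to a variety of $\Omega$-groups.\qed
\end{enumerate}
\end{corollary}

For $n=2$, condition (iii) holds for all $q$ by~\cite{GHV}. So two is the largest class in which groups always suffice.

\section{The embedding theorem}\label{sec:embedding}

\subsection{The pro-completion}
Let $\Cc$ be a small semi-abelian category. Let $\Ct$ be the opposite of the category of finite-limit-preserving functors from $\Cc$ to sets. We use the following standard facts; see~\cite{AR,JJ}. The category $\Ct^{\mathrm{op}}$ is locally finitely presentable. Hence $\Ct$ is complete and cocomplete, each object has only a set of subobjects and of quotients, and cofiltered limits commute with finite limits and finite colimits. In particular, a cofiltered limit of regular epimorphisms is a regular epimorphism. The Yoneda functor $\Cc\to\Ct$ is fully faithful and preserves finite limits and finite colimits. Every object of $\Ct$ is a cofiltered limit of objects of $\Cc$.

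By the stability theorem of Jacqmin and Janelidze~\cite{JJ}, $\Ct$ is semi-abelian. We need objects which are projective with respect to all its regular epimorphisms, and not only those of $\Cc$. They are supplied by the dual of Baer's criterion; compare~\cite{Barr88}.

\begin{lemma}\label{lem:projectives}
The category $\Ct$ has enough projectives.
\end{lemma}

\begin{proof}
Let $J$ be a representative set of the regular epimorphisms whose domain is a subobject of an object of $\Cc$. Apply the small object argument in $\Ct^{\mathrm{op}}$. It shows that every object receives a morphism from an object $P$ which is projective with respect to $J$. This morphism is the limit of a transfinite tower of pullbacks of members of $J$, so it is a regular epimorphism. It remains to show that $P$ is projective.

Take a regular epimorphism $A\to B$ and a morphism $P\to B$. Consider the regular quotients $B'$ of $A$ through which $A\to B$ factors, together with a lifting $P\to B'$. Order these pairs by refinement. Limits provide upper bounds of chains, so there is a maximal pair.

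Let $h\colon A\to X$ be a morphism with $X$ in $\Cc$, and let $X'$ be its image. Let $Y$ be the pushout of $B'\leftarrow A\to X'$. Then $X'\to Y$ belongs to $J$, so $P\to B'$ lifts to $B'\times_YX'$. Since $\Ct$ is an exact Mal'tsev category, $A\to B'\times_YX'$ is a regular epimorphism~\cite[Theorem~5.7]{CKP}. By maximality, $h$ factors through $B'$. The morphisms $h$ are jointly monic, so $A\to B'$ is an isomorphism.
\end{proof}

\begin{theorem}\label{thm:embedding}
Let $n\geq2$, and let $\Cc$ be a small $n$-step nilpotent category. There are an $n$-ring $R$ and a fully faithful functor $\Cc\to\Mod_R$ which preserves finite limits and finite colimits. Moreover, every integer invertible in $\Cc$ is invertible in $\Mod_R$.
\end{theorem}

\begin{proof}
Cosmash products are built from finite sums and finite limits, so they commute with cofiltered limits. Hence $\Ct$ is $n$-step nilpotent.

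By Lemma~\ref{lem:projectives}, each $X$ in $\Cc$ is the coequaliser of a reflexive graph $P_1^X\rightrightarrows P_0^X$ of projectives. Indeed, let $P_0^X$ cover $X$, and let $P_1^X$ be the sum of $P_0^X$ and a projective which covers the kernel pair. Let $P$ be the sum of all the $P_i^X$. It is projective, and each $P_i^X$ is a retract of it because $\Ct$ is pointed.

\emph{The $n$-ring.} Write $P^{(m)}$ for the sum of $m$ copies of $P$. Let $\V$ be the pointed variety whose $m$-ary terms are the morphisms $P\to P^{(m)}$. It is a loop variety by Lemma~\ref{lem:loop}. Its absorbing $m$-ary terms are the morphisms from $P$ to the $m$-fold cosmash power of $P$, so they vanish for $m>n$. By Proposition~\ref{prop:criterion} and Theorem~\ref{thm:equivalence}, we may identify $\V$ with $\Mod_R$ for an $n$-ring $R$.

The functor $\Phi=\Ct(P,-)\colon\Ct\to\V$ preserves limits and regular epimorphisms, and sends $P^{(m)}$ to $F_m$. It also preserves coequalisers of reflexive graphs. Indeed, in a semi-abelian category, a morphism $A_0\to X$ which coequalises a reflexive graph $A_1\rightrightarrows A_0$ is its coequaliser exactly when $A_0\to X$ and $A_1\to A_0\times_XA_0$ are regular epimorphisms.

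\emph{Full faithfulness.} Consider the objects $A$ such that $\Ct(A,Y)\to\V(\Phi A,\Phi Y)$ is bijective for all $Y$. They include $P$, since $\Phi P=F_1$. They are closed under retracts and under coequalisers of reflexive graphs. So they include all objects of $\Cc$.

\emph{Finite colimits.} The comparison $\Phi A+\Phi B\to\Phi(A+B)$ is invertible for $A=B=P$, and hence for retracts of $P$. Both sides preserve coequalisers of reflexive graphs in the pair $(A,B)$. So the comparison is invertible for $A$ and $B$ in $\Cc$. Thus the restriction of $\Phi$ to $\Cc$ preserves finite sums and reflexive coequalisers, and therefore all finite colimits.

\emph{Invertible integers.} Abelianisation commutes with cofiltered limits in $\Ct$. So an integer $q$ invertible in $\Cc$ acts invertibly on $\ab(P)$. Since $\Phi$ preserves the sum $P+P$, kernels and regular epimorphisms, $\Phi(\ab(P))\cong\ab(F_1)$. The abelian objects of $\V$ are the modules over a ring with additive group $\ab(F_1)$, so $q$ is invertible in $\V$.
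\end{proof}

Conversely, a fully faithful functor which preserves finite limits and finite sums preserves cosmash products and reflects zero objects. With Theorem~\ref{thm:modules}, this completes the proof of part (2) of the Main Theorem. Part (3) follows from Theorems~\ref{thm:lazard} and~\ref{thm:embedding}, since the algebras over an $n$-nilpotent operad form an $n$-step nilpotent variety.

For $n=2$, Remark~\ref{rem:square} turns part (2) into a Freyd--Mitchell theorem for square rings.

\begin{corollary}
A small semi-abelian category is two-step nilpotent if and only if it is equivalent to a full subcategory, closed under finite limits and finite colimits, of the category of modules over a square ring.\qed
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser., vol.~189, Cambridge Univ. Press, 1994.

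\bibitem{AM} E.~Aichinger and N.~Mudrinski, \emph{Some applications of higher commutators in Mal'cev algebras}, Algebra Universalis \textbf{63} (2010), 367--403.

\bibitem{Barr} M.~Barr, \emph{Representation of categories}, J. Pure Appl. Algebra \textbf{41} (1986), 113--137.

\bibitem{Barr88} M.~Barr, \emph{On categories with effective unions}, Categorical algebra and its applications, Lecture Notes in Math., vol.~1348, Springer, 1988, pp.~19--35.

\bibitem{BHP} H.-J. Baues, M.~Hartl, and T.~Pirashvili, \emph{Quadratic categories and square rings}, J. Pure Appl. Algebra \textbf{122} (1997), 1--40.

\bibitem{BB} C.~Berger and D.~Bourn, \emph{Central reflections and nilpotency in exact Mal'tsev categories}, J. Homotopy Relat. Struct. \textbf{12} (2017), 765--835.

\bibitem{BorBou} F.~Borceux and D.~Bourn, \emph{Mal'cev, protomodular, homological and semi-abelian categories}, Math. Appl., vol.~566, Kluwer, 2004.

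\bibitem{BJ} D.~Bourn and G.~Janelidze, \emph{Characterization of protomodular varieties of universal algebras}, Theory Appl. Categ. \textbf{11} (2003), 143--147.

\bibitem{Bruck} R.~H. Bruck, \emph{A survey of binary systems}, Springer, 1958.

\bibitem{CKP} A.~Carboni, G.~M. Kelly, and M.~C. Pedicchio, \emph{Some remarks on Maltsev and Goursat categories}, Appl. Categ. Structures \textbf{1} (1993), 385--421.

\bibitem{Defourneau} T.~Defourneau, \emph{Lin\'earisation de structures alg\'ebriques \`a l'aide d'op\'erades et de foncteurs polynomiaux}, Ph.D. thesis, Universit\'e de Valenciennes et du Hainaut-Cambr\'esis, 2017.

\bibitem{FM} R.~Freese and R.~McKenzie, \emph{Commutator theory for congruence modular varieties}, London Math. Soc. Lecture Note Ser., vol.~125, Cambridge Univ. Press, 1987.

\bibitem{Freyd} P.~Freyd, \emph{Abelian categories}, Harper and Row, 1964.

\bibitem{GHV} L.~Geenis, M.~Hartl, and T.~Van~der Linden, \emph{Two-step nilpotent varieties as categories of modules over a square ring}, preprint, arXiv:2611.09465, 2026.

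\bibitem{Hartl} M.~Hartl, \emph{Linearisation of algebraic structures via functor calculus}, lecture slides, Combinatorial and Toric Homotopy, Singapore, August 2015.

\bibitem{HVdL} M.~Hartl and T.~Van~der Linden, \emph{The ternary commutator obstruction for internal crossed modules}, Adv. Math. \textbf{232} (2013), 571--607.

\bibitem{Heuts} G.~Heuts, \emph{Goodwillie approximations to higher categories}, Mem. Amer. Math. Soc. \textbf{272} (2021); arXiv:1510.03304.

\bibitem{Jacqmin} P.-A. Jacqmin, \emph{An embedding theorem for regular Mal'tsev categories}, J. Pure Appl. Algebra \textbf{222} (2018); arXiv:1710.03198.

\bibitem{JJ} P.-A. Jacqmin and Z.~Janelidze, \emph{On stability of exactness properties under the pro-completion}, Adv. Math. \textbf{377} (2021); arXiv:2002.02204.

\bibitem{Lazard54} M.~Lazard, \emph{Sur les groupes nilpotents et les anneaux de Lie}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{71} (1954), 101--190.

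\bibitem{Lazard55} M.~Lazard, \emph{Lois de groupes et analyseurs}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{72} (1955), 299--400.

\bibitem{Mitchell} B.~Mitchell, \emph{The full imbedding theorem}, Amer. J. Math. \textbf{86} (1964), 619--637.

\bibitem{Mostovoy} J.~Mostovoy, \emph{On the notion of lower central series for loops}, Non-associative algebra and its applications, Lect. Notes Pure Appl. Math., vol.~246, Chapman \& Hall/CRC, 2006, pp.~291--298.

\bibitem{Stewart} C.~Stewart, \emph{The Mal'tsev condition for groups is not categorical}, preprint, arXiv:2610.32399, 2026.

\end{thebibliography}

\end{document}
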